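\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\title{Diophantine tori, Lyapunov forms, and Weyl laws for non-selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\real}{\mathbf{R}}
\newcommand{\torus}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
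\newenvironment{proof}[1][Proof]{\medskip\noindent{\em #1:}}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: Hitrik and Sj\"ostrand proved a Weyl law for the eigenvalues lying between two Diophantine levels, for small non-selfadjoint perturbations of analytic semiclassical operators with a completely integrable flow in dimension two. We give a short proof of their theorem, for the full range of parameters, both on $\real^2$ and on compact surfaces. It uses no FBI transform, no resolvent estimate near the spectrum, and no determinant. After a conjugation given by a convergent commutator series, the eigenvalues are counted by Lyapunov's inertia argument. The logarithm in the remainder estimate is removed.

\tableofcontents

\section{Introduction}

The Weyl law counts the eigenvalues of a selfadjoint semiclassical operator by means of phase space volumes, see~\cite{DiSj},~\cite{Zw}. For a small non-selfadjoint perturbation
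$$
P_\eps=p^w(x,hD_x)+i\eps q^w(x,hD_x),\qquad 0<\eps\ll1,
$$
the same rule applies to the real parts of the eigenvalues~\cite{MaMa},~\cite{Sj00}. The imaginary parts are more delicate. They depend on the long time averages of $q$ along the Hamilton flow of $p$, and for a general flow one has only bounds on their distribution~\cite{Sj00},~\cite{A}.

Much more is known for analytic operators in dimension two with a completely integrable flow. Let $F$ be the mean of $q$ over a Diophantine invariant torus, and suppose that $F$ is not a limit of flow averages elsewhere in the energy surface. Hitrik, Sj\"ostrand, and V\~u Ng\d{o}c~\cite{HiSjVu} determined the individual eigenvalues near the line $\Im z=\eps F$. Hitrik and Sj\"ostrand~\cite{HiSj12} then obtained a Weyl law for the band between two such lines.

Their proof, which is the only earlier one known to us, evaluates the trace of a spectral projection as a contour integral. It takes from~\cite{HiSjVu} a complex deformation of phase space with its weighted FBI space, a normal form in that space, and resolvent bounds near the two lines. The vertical sides of the contour are treated with perturbation determinants. The horizontal sides require a microlocal partition of unity, further auxiliary operators, and the comparison of a lattice sum with an integral.

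The purpose of this paper is to prove the theorem of~\cite{HiSj12} directly in $L^2$, using only the standard $C^\infty$ semiclassical calculus and some operator theory. No result of~\cite{HiSjVu} or~\cite{HiSj12} is used. The argument rests on three observations.

First, the exponential weight need not be analytic. Since $\eps$ is bounded by a positive power of $h$, a smooth weight $G$ can be truncated at the frequency $\eps^{-1/2}$ with a negligible error. The commutator series for conjugation by $e^{\eps G/h}$ then converges.

Second, a line on which the operator is almost normal acts as a barrier. Write the conjugated operator as $A_1+i\eps B$, with $A_1$ and $B$ selfadjoint, and let $S$ be a smoothed sign of $B-F$. If $S$ commutes with $A_1$ to a high order, then $(Su,u)$ is a Lyapunov function. It is therefore positive on the sum of the root spaces with eigenvalues above the line, and this bounds the dimension of that sum from above.

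Third, upper bounds suffice. The total number of eigenvalues in a vertical strip is easy to find, so an upper bound on one side of the line is a lower bound on the other side.

Most of the ingredients have a history. The averaging weight comes from~\cite{Sj00}. Our normal form and its gluing to that weight are simplified versions of constructions in~\cite{HiSjVu}, which go back to~\cite{CdV} in the selfadjoint case. Invariant tori were used as barriers by Shnirelman~\cite{Sh}. Commutator series for analytic symbols on $\real^n$ occur in~\cite{BGP} and, for non-selfadjoint operators, in~\cite{AR}. We estimate them with majorants in the manner of Nelson~\cite{Ne}, and the Fourier truncation is the usual one of KAM theory. The count uses the inertia argument of Lyapunov (see~\cite{OS}), an inequality of Matsaev~\cite{GK2} applied as in Kahan~\cite{Ka}, and the Davis--Kahan estimate~\cite{DK}. Our contribution is the conjugation by band-limited weights in Section~\ref{conj} and the replacement of the contour integral by the argument of Section~\ref{count}.

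\section{Assumptions and statement of the results}
\label{statement}

\subsection{General assumptions}

We keep the setting of~\cite{HiSj12}. Let $M$ be $\real^2$ or a compact real analytic surface with an analytic Riemannian metric.

When $M=\real^2$, the operator $P_\eps$ is the $h$-Weyl quantization of a symbol which is holomorphic and $\cO(m(\Re(x,\xi)))$ in a fixed tube around $\real^4$. Here $m\geq1$ is a smooth order function with $1/m\in L^1(\real^4)$. The domain is the associated Sobolev space $\cD=H(m)$.

When $M$ is compact, $P_\eps$ is an $h$-differential operator of order $m>2$ whose coefficients, in analytic charts, are bounded and holomorphic in fixed complex neighborhoods. The domain is $\cD=H^m(M)$, with the semiclassical norm.

In both cases the symbol depends smoothly on $\eps\geq0$ and has an asymptotic expansion in powers of $h$, in the spaces just described. Its leading term $p_\eps$ is elliptic at infinity: outside a compact set, $|p_\eps|\geq m/C$, respectively $|p_\eps|\geq\av{\xi}^m/C$. The operator $P_0$ is selfadjoint, and we write
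$$
p_\eps=p+i\eps q+\cO(\eps^2).
$$
We take $q$ real; otherwise the averages below are to be formed with $\Re q$. The energy surface $p^{-1}(0)\subset T^*M$ is connected and $dp\neq0$ on it. Only one component of $M$ then contributes to the spectrum near $0$, so we may take $M$ connected.

\subsection{Assumptions on the classical flow}
\label{flow}

Assume that near $p^{-1}(0)$ there is a real analytic function $f$ with $H_pf=0$, such that $df\wedge dp\neq0$ on an open dense set. A {\it leaf} is a connected component of a level set of $f$ in $p^{-1}(0)$, and $\Lambda(\rho)$ denotes the leaf through $\rho$. For each leaf we put
$$
Q_\infty(\Lambda)=\Big[\lim_{T\to\infty}\inf_\Lambda\av q_T,\ \lim_{T\to\infty}\sup_\Lambda\av q_T\Big],\qquad
\av q_T=\frac1T\int_0^Tq\circ\exp(tH_p)\,dt .
$$
A leaf is regular if $df\wedge dp\neq0$ along it. Near such a leaf there are action-angle coordinates $(x,\xi)\in T^*\torus^2$, in which $\Lambda=\{\xi=0\}$ and
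$$
p=p(\xi)=a\cdot\xi+\cO(\xi^2).
$$
We write $\av q(\xi)$ for the mean of $q$ over $x\in\torus^2$. The number $\av q(\Lambda)=\av q(0)$ belongs to $Q_\infty(\Lambda)$, and it is the only point of this interval if the flow on $\Lambda$ is irrational.

We call $F\in\real$ a {\it Diophantine level} if there are finitely many regular leaves $\Lambda_\nu$ such that the following hold. In the coordinates attached to each $\Lambda_\nu$,
\begin{equation}
\label{dioph}
|a\cdot k|\geq C_0^{-1}|k|^{-N_0},\qquad 0\neq k\in\mathbf{Z}^2,
\end{equation}
for some $C_0,N_0>0$, and
\begin{equation}
\label{transv}
\av q(0)=F,\qquad dp(0)\wedge d\av q(0)\neq0 .
\end{equation}
Moreover,
\begin{equation}
\label{global}
F\notin Q_\infty(\Lambda)\quad\text{for every other leaf }\Lambda .
\end{equation}
These are the conditions imposed on the levels in~\cite{HiSj12}. That paper also assumes that $f$ is Morse--Bott on $p^{-1}(0)$ and that $\av q$ is non-constant on each family of regular leaves. We shall not need this.

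By (\ref{transv}), for small $E$ there is a unique torus $\Lambda_\nu(E)\subset p^{-1}(E)$ of the action-angle foliation near $\Lambda_\nu$ on which $\av q=F$. Let
$$
\Omega_\pm(0;F)=\{\rho\in p^{-1}(0);\ \pm(Q_\infty(\Lambda(\rho))-F)\subset[0,\infty)\}.
$$
As will be seen in Subsection~\ref{gluing}, these are two closed domains with the common boundary $\bigcup\Lambda_\nu$. We let $\Omega_\pm(E;F)\subset p^{-1}(E)$ be the nearby domains bounded by $\bigcup\Lambda_\nu(E)$.

\subsection{Statement of the main result}

Eigenvalues are always counted with their algebraic multiplicities. The main theorem of~\cite{HiSj12} reads as follows.

\begin{theo}[Hitrik--Sj\"ostrand]
\label{HS}
Let $F_3<F_1$ be Diophantine levels and put $\Omega(E)=\Omega_+(E;F_3)\cap\Omega_-(E;F_1)$. Fix $0<\delta<1<K$ and $0<\widetilde\delta<1/3$. Suppose that
$$
h^K\leq\eps\leq h^\delta,\qquad h\leq\eps^{10\widetilde\delta}\log\frac1\eps,\qquad E_2<0<E_4,\quad|E_j|\sim\eps^{\widetilde\delta}.
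$$
Then the number of eigenvalues of $P_\eps$ in $(E_2,E_4)+i\eps(F_3,F_1)$ is
$$
\frac1{(2\pi h)^2}\Big(\vol\bigcup_{E_2\leq E\leq E_4}\Omega(E)+\cO\big(\eps^{3\widetilde\delta}\log\tfrac1\eps\big)\Big).
$$
\end{theo}

We shall prove a slightly stronger statement, which involves one level only.

\begin{theo}
\label{main}
Let $F$ be a Diophantine level. Fix $0<\delta<1<K$, $0<\alpha<1$, and $\gamma>0$. Suppose that $h^K\leq\eps\leq h^\delta$ and $-h^\gamma\leq E_2<E_4\leq h^\gamma$, and put
$$
w=\eps^\alpha+h^{1/3}.
$$
Then, for small $h$, the number of eigenvalues $z$ of $P_\eps$ with $E_2<\Re z<E_4$ and $\pm(\Im z-\eps F)>0$ is
$$
\frac{v_\pm+\cO(w)}{(2\pi h)^2},\qquad v_\pm=\vol\bigcup_{E_2\leq E\leq E_4}\Omega_\pm(E;F).
$$
The same is true if any of the inequalities on $z$ is made non-strict.
\end{theo}

To obtain Theorem~\ref{HS}, take $\alpha=3\widetilde\delta$ and $\gamma=\delta\widetilde\delta/2$. The hypothesis on $h$ gives $h^{1/3}=\cO(\eps^{3\widetilde\delta})$, so that $w=\cO(\eps^{3\widetilde\delta})$. Now subtract the count for $\Im z\geq\eps F_1$ from the count for $\Im z>\eps F_3$. Since $\Omega_+(E;F_1)$ lies in the interior of $\Omega_+(E;F_3)$ for $E=0$, and hence for small $E$, Theorem~\ref{HS} follows, even without the logarithm.

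\medskip
The paper is organized as follows. Section~\ref{review} lists the facts from the semiclassical calculus that we need. Section~\ref{conj} justifies the conjugation by an arbitrary smooth weight, and is the only place where the analyticity of $P_\eps$ is essential. The weight is chosen in Section~\ref{weight}, and the eigenvalues are counted in Section~\ref{count}.

\section{Review of some semiclassical calculus}
\label{review}

Put $r=h^\gamma$. Theorem~\ref{main} becomes stronger when $\gamma$ decreases, so we may assume that
$$
\eps+h\leq w\leq r^2 .
$$
We fix two integers $N$ and $n$ with
\begin{equation}
\label{Nn}
N\geq K+8,\qquad r^n\leq h^{2N}.
\end{equation}
Constants may depend on all the fixed quantities, but not on $h,\eps,E_2,E_4$.

We write $\Psi^m$ for the class of pseudodifferential operators of the same order as $P_\eps$, $\Psi^0$ for those of order zero, and $\Psi^{\rm comp}$ for those microlocalized in a fixed compact set; see~\cite{DiSj},~\cite{Zw}. Symbols may depend on $(h,\eps)$, with uniform estimates. Unless another norm is indicated, $\cO(\cdot)$ refers to the operator norm on $L^2$.

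By ellipticity, $p$ has a constant sign near infinity. Replacing $P_\eps$ by $-P_\eps$ merely exchanges the two assertions of Theorem~\ref{main}, so we take this sign to be positive. For a large fixed $c$, the operator
$$
R_\eps=(P_\eps+c)^{-1}=\cO(1):L^2\to\cD
$$
then exists and is pseudodifferential, and $R_0>0$. The inclusion $\cD\to L^2$ has trace norm $\cO(h^{-2})$. We fix a real $\chi_0\in C_0^\infty(\real)$, equal to $1$ near $0$. Then $\chi_0(P_0)\in\Psi^{\rm comp}$ has rank $\cO(h^{-2})$.

Action-angle coordinates near a regular leaf $\Lambda$ are quantized by a Fourier integral operator $U$ with a real phase, microlocally unitary near $\Lambda$, with values in a space of Floquet periodic functions on $\torus^2$; see~\cite[Theorem 2.4]{HiSj04}. On that space we use the Weyl quantization of symbols on $T^*\torus^2$. By Egorov's theorem, $B\mapsto UBU^*$ identifies the pseudodifferential operators near $\Lambda$ with those near $\xi=0$, modulo $\cO(h^\infty)$, and respects products and adjoints. In either direction, the full symbols correspond through the change of coordinates and a series $1+\sum_{j\geq1}h^jM_j$, where $M_j$ is a differential operator of order at most $2j$.

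We next recall the functional calculus. For $\phi\in C_0^\infty(\real^d)$ write $\phi(y)=\int\widehat\phi(\zeta)e^{i\zeta\cdot y}d\zeta$. Given selfadjoint operators $L=(L_1,\dots,L_d)$, not necessarily commuting, put as in~\cite{And}
$$
\phi(L)=\int\widehat\phi(\zeta)e^{i\zeta\cdot L}\,d\zeta .
$$
If the $L_j$ belong to $\Psi^0$ and have real principal symbols $\ell=(\ell_j)$, then for every $J$,
\begin{equation}
\label{fc}
\phi(L)=\sum_{j<J}h^j\Op\Big(\sum_{|\beta|\leq2j}c_{j\beta}\,(\partial^\beta\phi)\circ\ell\Big)+\cO\big(h^J\norm{\av\zeta^{2J+C}\widehat\phi}_{L^1}\big).
\end{equation}
Here the $c_{j\beta}$ are symbols of order zero, $c_{00}=1$, and $C$ is independent of $J$. Indeed, look for $e^{it\zeta\cdot L}$ in the form $\Op(e^{it\zeta\cdot\ell}\sum_{j<J}h^ju_j)$. The transport equations give $u_0=1$, and give $u_j$ as a polynomial of degree at most $2j$ in $t\zeta$. By Duhamel's formula and unitarity, the error at $t=1$ is $\cO(h^J\av\zeta^{2J+C})$. Integration against $\widehat\phi$ yields (\ref{fc}). See also~\cite[Chapter 8]{DiSj},~\cite{Ku}.

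Call $\chi\in C^\infty(\real)$ a {\it $w$-cutoff} if $\chi^{(k)}=\cO(w^{-k})$ for all $k\geq0$. When $\chi$ is applied to a bounded operator, we may give it a fixed compact support, and then $\norm{\av\zeta^k\widehat\chi}_{L^1}=\cO(w^{-k-2})$. Let $B\in\Psi^{\rm comp}$ be selfadjoint with principal symbol $b$. Since $h/w^2\leq h^{1/3}\leq w$, formula (\ref{fc}) gives
\begin{equation}
\label{exotic}
\chi(B)=\Op(e)+\cO(h^\infty),\quad\partial^\beta e=\cO(w^{-|\beta|}),\quad\supp e\subset b^{-1}(\supp\chi),
\end{equation}
and $e-\chi(b)$ is $\cO(w)$ in this symbol class. The same holds for $\chi(P_0)$ when $\supp\chi\subset[-2r,2r]$, because this operator is a function of $R_0$. Let $\Theta$ be a product of such operators whose last factor is $\chi(P_0)$, and let $\vartheta$ be the product of the corresponding functions. Then $\Theta=\Op(\vartheta)+\cO(w)$ and $\Theta=\Theta\chi_0(P_0)$, so that
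\begin{equation}
\label{trace}
\tr\Theta=\frac1{(2\pi h)^2}\Big(\iint\vartheta\,dx\,d\xi+\cO(w)\Big).
\end{equation}

Finally, let $A,B\in\Psi^0$ with $B$ selfadjoint, and let $\chi$ be a $w$-cutoff. We have the commutator expansion
\begin{equation}
\label{comm}
A\chi(B)=\sum_{k<2N}\frac{(-1)^k}{k!}\chi^{(k)}(B)\ad_B^kA+\cO(h^N).
\end{equation}
To see this, apply Taylor's formula in $\zeta$ to $e^{-i\zeta B}Ae^{i\zeta B}$, multiply on the left by $\widehat\chi(\zeta)e^{i\zeta B}$, and integrate. The remainder is $\cO(h^{2N}w^{-2N-2})=\cO(h^N)$.

\section{Band-limited weights and the conjugated operator}
\label{conj}

Let $G\in\Psi^{\rm comp}$ have the principal symbol $g$, and put $D=-(\eps/h)\ad_G$. The truncated series for $e^{-\eps G/h}P_\eps e^{\eps G/h}$ is
\begin{equation}
\label{defA}
A=\sum_{k<n}\frac1{k!}D^kP_\eps=P_0+i\eps Q .
\end{equation}
By the symbolic calculus, $Q\in\Psi^m$, and near $p^{-1}(0)$ its symbol is $q-H_pg+\cO(\eps+h)$. The next result shows that this formal conjugation can be realized, although $G$ is only smooth.

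\begin{prop}
\label{propconj}
There is a bounded invertible operator $W$ on $L^2$ such that $\widetilde R=W^{-1}R_\eps W$ satisfies
$$
\norm{\widetilde R-(A+c)^{-1}}_{\rm tr}=\cO(h^N).
$$
\end{prop}

We first introduce norms which measure analyticity. When $M=\real^2$, let $(X_j)$ be the list $x_1,x_2,hD_{x_1},hD_{x_2}$. When $M$ is compact, choose an analytic embedding $\iota=(\iota_j)$ of $M$ in a Euclidean space, for instance by Laplace eigenfunctions~\cite{Bo}. Let $Y_j$ be the symmetric part of the first order operator $-ih\nabla\iota_j$, and let $(X_j)$ be the list of all the $\iota_j$ and $Y_j$. Put $\dd_j=h^{-1}\ad_{X_j}$ and, for $t\geq0$,
$$
\tn B_t=\sum_{k\geq0}\frac{t^k}{k!}\sum_{j_1,\dots,j_k}\norm{\dd_{j_1}\cdots\dd_{j_k}B}.
$$
Here $\norm\cdot$ is an operator norm between two given spaces, and we write $\tn B_{t,{\rm tr}}$ when it is the trace norm. All the operators involved are continuous on $\mathcal S(\real^2)$, respectively $C^\infty(M)$, so the commutators make sense. Leibniz' rule and the definition give
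\begin{equation}
\label{alg}
\tn{B_1B_2}_t\leq\tn{B_1}_t\tn{B_2}_t,\qquad\sum_j\tn{\dd_jB}_t=\partial_t\tn B_t ,
\end{equation}
also when the trace norm is used for the product and for one factor.

Call $B$ {\it analytic} if $\tn B_t=\cO(1)$ for some fixed $t>0$. By convexity we then have $\tn B_t-\norm B=\cO(t)$ for small $t$. The operator $P_\eps:\cD\to L^2$ is analytic by Cauchy's inequalities. Indeed, on $\real^2$ each $\dd_j$ differentiates the Weyl symbol once. On a compact surface, each $\dd_j$ acts in a chart on the coefficients of a differential operator of order $k$ as a first order system with holomorphic coefficients, uniformly in $h$. Thus every such operator with bounded holomorphic coefficients is analytic as a map $H^k\to L^2$.

If $B$ is analytic and $B^{-1}=\cO(1)$, then $B^{-1}$ is analytic. For Leibniz' rule, applied to $BB^{-1}=1$, shows that each partial sum $\Sigma$ of the series $\tn{B^{-1}}_t$ satisfies
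$$
\Sigma\leq\norm{B^{-1}}\big(1+(\tn B_t-\norm B)\,\Sigma\big),
$$
so that $\Sigma\leq2\norm{B^{-1}}$ for small $t$. In particular $R_\eps:L^2\to\cD$ is analytic, and
\begin{equation}
\label{Ran}
\tn{R_\eps}_{t,{\rm tr}}=\cO(h^{-2})\quad\text{for small }t .
\end{equation}

\begin{lemma}
\label{gen}
There are selfadjoint operators $L=(L_1,\dots,L_d)$ such that, for small $t$ and all $\zeta$ and $B$,
\begin{equation}
\label{lip}
\tn{e^{i\zeta\cdot L}}_t\leq e^{Ct|\zeta|},\qquad\tn{h^{-1}[L_j,B]}_{t,{\rm tr}}\leq C\,\partial_t\tn B_{t,{\rm tr}} .
\end{equation}
Moreover, for every $J$, each $G\in\Psi^{\rm comp}$ is of the form $\phi(L)+\cO(h^J)$, with $\phi$ in a bounded subset of $C_0^\infty(\real^d)$.
\end{lemma}

\begin{proof}
On $\real^2$ take $L=X$. Then $\phi(L)$ is the Weyl quantization of $\phi$, and $\dd_j$ multiplies $e^{i\zeta\cdot L}$ by a component of $\pm\zeta$. The lemma follows.

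When $M$ is compact, put $Z=(1+\sum Y_j^2)^{-1}$, and let $L$ be the list of the operators $\iota_j$, $Z$, $ZY_jZ$, all in $\Psi^0$. Since $Z:L^2\to H^2$ is analytic, the operators $Z$, $Y_jZ$, their adjoints, and hence the $L_j$, are analytic on $L^2$. From
$$
[Z,B]=-\sum_j\big(ZY_j[Y_j,B]Z+Z[Y_j,B]Y_jZ\big)
$$
and Leibniz' rule, $h^{-1}[L_j,B]$ is a finite sum of terms $B_1(\dd_kB)B_2$ with $B_1,B_2$ analytic on $L^2$. This gives the second bound in (\ref{lip}). The exponential series and the unitarity of $e^{i\zeta\cdot L/k}$ give
$$
\tn{e^{i\zeta\cdot L/k}}_t\leq1+Ct|\zeta|/k+\cO_\zeta(k^{-2}).
$$
Taking the $k$th power and letting $k\to\infty$, we get the first bound.

The principal symbol of $L$ is $\ell=(\iota_j,\omega,\omega^2y_j)$, where $y_j=\av{\xi,\nabla\iota_j}$ and $\omega=(1+\sum y_j^2)^{-1}$. It embeds $T^*M$ as a closed submanifold of the half-space $\omega>0$. Every compactly supported symbol is therefore $\phi\circ\ell$, with $\phi$ compactly supported in that half-space. By (\ref{fc}), we can choose $\phi_0$ so that $G-\phi_0(L)\in h\Psi^{\rm comp}+\cO(h^J)$. Repeating this $J$ times proves the last assertion.
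\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{propconj}}]
Choose $\phi$ as in the lemma, with $J$ large, and put
$$
G'=\int_{|\zeta|\leq\eps^{-1/2}}\widehat\phi(\zeta)e^{i\zeta\cdot L}\,d\zeta,\qquad W=e^{\eps G'/h},\qquad D'=-\frac\eps h\ad_{G'} .
$$
Since $\eps\leq h^\delta$ and $\widehat\phi$ decays rapidly, $G'=G+\cO(h^J)$. We have
$$
[e^{i\zeta\cdot L},B]=i\int_0^1e^{i\tau\zeta\cdot L}\,[\zeta\cdot L,B]\,e^{i(1-\tau)\zeta\cdot L}\,d\tau .
$$
When $t\leq\eps^{1/2}$, we have $t|\zeta|\leq1$ in the integral defining $G'$. Hence (\ref{alg}), (\ref{lip}), and convexity give
$$
\tn{D'B}_{t,{\rm tr}}\leq C\eps\,\partial_t\tn B_{t,{\rm tr}}\leq\frac{C\eps}{t'-t}\tn B_{t',{\rm tr}},\qquad0\leq t<t'\leq\eps^{1/2}.
$$
Apply this $k$ times with $t'-t=\eps^{1/2}/k$. By (\ref{Ran}),
$$
\norm{D'^kR_\eps}_{\rm tr}\leq Ch^{-2}(Ck\eps^{1/2})^k .
$$
In the series $\widetilde R=\sum D'^kR_\eps/k!$, the terms with $k\geq n$ therefore contribute $\cO(h^{-2}\eps^{n/2})=\cO(h^N)$ in the trace norm. In the remaining terms we may replace $D'$ by $D$ with an error of the same size, if $J$ is large enough.

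It remains to compare $R'=\sum_{k<n}D^kR_\eps/k!$ with $(A+c)^{-1}$. By the calculus, $D^j(P_\eps+c)=\cO(\eps^j):\cD\to L^2$ and $D^kR_\eps=\cO(\eps^k):L^2\to\cD$. As $D$ is a derivation, the terms of total degree $1,\dots,n-1$ in $(A+c)R'$ cancel, and $(A+c)R'=1+\cO(\eps^n)$. Multiplying by $(A+c)^{-1}$, whose trace norm is $\cO(h^{-2})$, we obtain the result.
\end{proof}

\section{The choice of the weight}
\label{weight}

\subsection{The normal form near the tori}

Consider symbols in a fixed neighborhood of $\xi=0$ in $T^*\torus^2$, bounded with all their derivatives, and composed by the Weyl product modulo $\cO(h^\infty)$. Let $\cI_k$ be the class of such symbols $u$ for which
$$
\partial_x^\beta\partial_\xi^{\beta'}u(x,0)=\cO(r^{k-|\beta'|})\quad\text{for all }\beta\text{ and }|\beta'|\leq k .
$$
Thus $\cI_k$ contains all the symbols when $k\leq0$. By Taylor's formula, if $u\in\cI_k$ with $k\geq0$, then the derivatives of $u$ of order $j\leq k$ are $\cO((r+|\xi|)^{k-j})$. Since $h\leq r$, the composition formula gives
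$$
\cI_k\,\cI_l\subset\cI_{k+l},\qquad h^{-1}[\cI_k,\cI_l]\subset\cI_{k+l-1}.
$$
By (\ref{dioph}) and Fourier series, the equation $a\cdot\partial_xg=u-\av u$ has a solution $g\in\cI_k$ whenever $u-\av u\in\cI_k$, and $g$ is real if $u$ is real.

\begin{lemma}
\label{nf}
Let $\widetilde p,\widetilde q\in\cI_0$ with $\widetilde p-a\cdot\xi\in\cI_2$, and let $t\in\mathbf C$, $|t|\leq r^2$. For $g\in\cI_0$ put $D_g=(it/h)\ad_g$, and define $\Phi(g)$ by
$$
\sum_{j<n}\frac1{j!}D_g^j(\widetilde p+t\widetilde q)=\widetilde p+t\,\Phi(g).
$$
Then there exists $g\in\cI_0$ such that $\Phi(g)-\av{\Phi(g)}\in\cI_n$. It can be taken real if $\widetilde p,\widetilde q,t$ are real.
\end{lemma}

\begin{proof}
Explicitly,
$$
\Phi(g)=\sum_{j<n}\frac1{j!}D_g^j\,\widetilde q+\sum_{j<n-1}\frac1{(j+1)!}D_g^j\,\frac ih[g,\widetilde p].
$$
If $g'\in\cI_k$, then $D_{g'}$ maps $\cI_l$ into $\cI_{k+l+1}$, and $\frac ih[g',\widetilde p]+a\cdot\partial_xg'\in\cI_{k+1}$. Hence
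$$
\Phi(g+g')-\Phi(g)+a\cdot\partial_xg'\in\cI_{k+1}.
$$
Suppose that $\Phi(g)-\av{\Phi(g)}\in\cI_k$, and solve $a\cdot\partial_xg'=\Phi(g)-\av{\Phi(g)}$. Then $g+g'$ has the same property with $k+1$ in place of $k$. Starting from $g=0$, $k=0$, we finish in $n$ steps.
\end{proof}

We apply the lemma twice near each $\Lambda_\nu$, identifying operators with their symbols on $T^*\torus^2$ by means of $U$. First take $t=h$, $\widetilde p=p(\xi)$, and $\widetilde p+h\widetilde q=P_0$. Cut off the resulting real symbol $g$ away from $\xi=0$, and replace $U$ by $e^{i\Op(g)}U$. The extra factor is a unitary pseudodifferential operator, and the symbol of $P_0$ is now independent of $x$ modulo $\cI_n$.

Next take $t=i\eps$, $\widetilde p=P_0$, and $\widetilde p+i\eps\widetilde q=P_\eps$, and call the resulting symbol $g_\nu$. If $G=U^*\Op(g_\nu)U$ microlocally near $\Lambda_\nu$, then the operator $Q$ in (\ref{defA}) has the symbol $\Phi(g_\nu)$ there. Thus
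\begin{equation}
\label{indep}
P_0\text{ and }Q\text{ are independent of }x\text{ modulo }\cI_n .
\end{equation}
We have $\Phi(g_\nu)=q-H_pg_\nu+\cO(\eps+h)$ and $\av{H_pg_\nu}=0$. It follows that
$$
q-H_pg_\nu=\av q+\cO(w+|\xi|^n).
$$
Put $s_\nu=\av q-F$. By (\ref{transv}), $|\xi|\leq C(|p|+|s_\nu|)$. In a sufficiently small fixed neighborhood of $\Lambda_\nu$ we therefore have
\begin{equation}
\label{local}
|q-H_pg_\nu-F-s_\nu|\leq Cw+\tfrac12|s_\nu|\quad\text{when }|p|\leq2r .
\end{equation}

\subsection{The global weight}
\label{gluing}

Choose cutoffs $0\leq\psi_\nu(\xi)\leq1$, equal to $1$ near $\Lambda_\nu$, with disjoint supports contained in the neighborhoods where (\ref{local}) holds. Put $\psi_0=1-\sum\psi_\nu$. All these functions are invariant under the flow. The compact set $p^{-1}(0)\cap\supp\psi_0$ is a union of leaves different from the $\Lambda_\nu$.

\begin{lemma}
\label{sign}
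There exists $T>0$ such that on every leaf $\Lambda\subset\supp\psi_0$, the function $\av q_T-F$ does not vanish and has the sign of $Q_\infty(\Lambda)-F$.
\end{lemma}

\begin{proof}
By (\ref{global}), the interval $Q_\infty(\Lambda)$ lies on one side of $F$, say to the right. Then $\av q_{T_0}\geq F+c_0$ near $\Lambda$, for some $T_0,c_0>0$. Consider the component of $\{\rho\in p^{-1}(0);\,|f(\rho)-f(\Lambda)|\leq\eta\}$ which contains $\Lambda$. It is a neighborhood of $\Lambda$ in $p^{-1}(0)$ and a union of leaves. As $\eta\to0$, these compact connected sets decrease to $\Lambda$. On one of them we therefore have $\av q_{T_0}\geq F+c_0$, and by invariance $\av q_T\geq F+c_0-\cO(T_0/T)$. This proves the assertion for all the leaves in that neighborhood and all large $T$. We conclude by compactness.
\end{proof}

Fix such a $T$. The function $g_T=-\int_0^T(1-t/T)\,q\circ\exp(tH_p)\,dt$ satisfies $q-H_pg_T=\av q_T$. Near $p^{-1}(0)$ put
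$$
g=\psi_0g_T+\sum\psi_\nu g_\nu,\qquad s=\psi_0(\av q_T-F)+\sum\psi_\nu s_\nu .
$$
The function $s$ is independent of $h$ and $\eps$. Since $\av q(\Lambda)\in Q_\infty(\Lambda)$, the two functions $\av q_T-F$ and $s_\nu$ have the same strict sign on $p^{-1}(0)\cap\supp\psi_0\cap\supp\psi_\nu$. By continuity this persists for small $|p|$. Hence, for small $|p|$, we have $\psi_\nu|s_\nu|\leq|s|$, and $s$ vanishes exactly on the tori $\Lambda_\nu(E)$, where $dp\wedge ds\neq0$. On any other leaf $\Lambda$, the sign of $s$ is that of $Q_\infty(\Lambda)-F$. Therefore
\begin{equation}
\label{Omega}
\Omega_\pm(E;F)=\{p=E,\ \pm s\geq0\}.
\end{equation}

Let $G\in\Psi^{\rm comp}$ have the principal symbol $g$ near $p^{-1}(0)$, and be equal to $U^*\Op(g_\nu)U$ microlocally near each $\Lambda_\nu$. With $A$ as in (\ref{defA}), write
\begin{equation}
\label{defB}
\chi_0(P_0)A\chi_0(P_0)=A_1+i\eps B,\qquad B=\chi_0(P_0)(\Re Q)\chi_0(P_0).
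\end{equation}
The operators $A_1,B\in\Psi^{\rm comp}$ are selfadjoint, and $B$ has rank $\cO(h^{-2})$. Let $b$ be a real principal symbol of $B$.

\begin{prop}
\label{normal}
We have
\begin{equation}
\label{bs}
|b-F-s|\leq Cw+\tfrac12|s|\quad\text{when }|p|\leq2r .
\end{equation}
If $\chi$ and $\theta$ are $w$-cutoffs supported in $[-2r,2r]$ and $[F-3w,F+3w]$ respectively, then for each $k\geq1$,
\begin{equation}
\label{almost}
\chi(P_0)\,\theta(B)\ad_B^kA_1=\cO(r^n).
\end{equation}
\end{prop}

\begin{proof}
Since $H_p\psi_\nu=0$, we have
$$
q-H_pg-F-s=\sum\psi_\nu\,(q-H_pg_\nu-F-s_\nu),
$$
and (\ref{bs}) follows from (\ref{local}).

By (\ref{exotic}), $\chi(P_0)\theta(B)=\Op(e)+\cO(h^\infty)$, where $\partial^\beta e=\cO(w^{-|\beta|})$. On the support of $e$ we have $|p|\leq2r$ and, by (\ref{bs}), $s=\cO(w)$. This support is therefore within distance $\cO(r)$ of $\bigcup\Lambda_\nu$.

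Near each torus, (\ref{indep}) shows that $A_1$ and $B$ are independent of $x$ modulo $\cI_n$. Symbols independent of $x$ commute, so $\ad_B^kA_1\in\cI_n$. Returning to $M$ by Egorov's theorem and using $h\leq r^2$, we find that the derivatives of order $j$ of the symbol of $\ad_B^kA_1$ are $\cO(r^{n-j})=\cO(r^nw^{-j})$ within distance $\cO(r)$ of the tori. The composition formula now gives (\ref{almost}).
\end{proof}

\section{Root spaces and the eigenvalue count}
\label{count}

Let $\widetilde R$ be given by Proposition~\ref{propconj}, for the weight just constructed. Its non-zero eigenvalues are the numbers $(z+c)^{-1}$, where $z$ runs over the eigenvalues of $P_\eps$, with the same multiplicities. Since $h^N\leq\eps$, the resolvent identity gives
\begin{equation}
\label{close}
\norm{\widetilde R-R_0}=\cO(\eps),\qquad\norm{\widetilde R-R_0}_{\rm tr}=\cO(\eps h^{-2}).
\end{equation}

\subsection{The real parts of the eigenvalues}

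Let $R$ be a trace class operator. List its non-zero eigenvalues $\lambda_j$ in any order, with equal ones consecutive. Orthonormalizing Jordan bases, we get an orthonormal system $(e_j)$ such that $Re_j-\lambda_je_j$ is a linear combination of $e_1,\dots,e_{j-1}$. Put $R_{\rm d}=\sum\lambda_j(\cdot,e_j)e_j$, and let $\norm\cdot_k$ denote the Schatten norms. The following is a form of Matsaev's inequality. The proof is modeled on the argument of M.~Riesz for conjugate functions.

\begin{lemma}
\label{matsaev}
For every even $k\geq2$ we have $\norm{\Re(R-R_{\rm d})}\leq4k\norm{\Im R}_k$.
\end{lemma}

\begin{proof}
Write $R-R_{\rm d}=X+iY$ with $X,Y$ selfadjoint. Since $\Im\lambda_j=((\Im R)e_j,e_j)$, we have $\norm Y_k\leq2\norm{\Im R}_k$. The closed span of the $e_j$ is invariant under $R$ and $X+iY$. The latter operator is strictly triangular there, and the two operators agree on the quotient. By Lidskii's theorem~\cite{GK1}, which says that the trace is the sum of the eigenvalues,
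$$
\tr(X+iY)^k=\tr R^k-\sum\lambda_j^k=0 .
$$
Expand the left hand side and apply H\"older's inequality to every term except $\tr X^k=\norm X_k^k$. This gives
$$
\norm X_k^k\leq(\norm X_k+\norm Y_k)^k-\norm X_k^k .
$$
Hence $\norm X\leq\norm X_k\leq(2^{1/k}-1)^{-1}\norm Y_k\leq2k\norm Y_k$.
\end{proof}

Apply the lemma to $\widetilde R$. By (\ref{close}), $\Im\lambda_j=\cO(\eps)$ and $\norm{\Im\widetilde R}_k\leq C\eps h^{-2/k}$. Taking $k\sim\log(1/h)$, we obtain, for any ordering of the eigenvalues,
\begin{equation}
\label{diag}
\norm{\widetilde R-\widetilde R_{\rm d}}+\norm{R_0-\Re\widetilde R_{\rm d}}=\cO(\eps\log(1/h))=o(w).
\end{equation}

By the minimax principle, the positive eigenvalues of $R_0$ and of $\Re\widetilde R_{\rm d}$, arranged in decreasing order, differ by $o(w)$. So $P_\eps$ has at least as many eigenvalues with $E_2<\Re z<E_4$ as $P_0$ has in $[E_2+w,E_4-w]$. We bound the latter number from below by $\tr\chi(P_0)$, where $0\leq\chi\leq1$ is a $w$-cutoff supported in that interval. By (\ref{trace}),
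\begin{equation}
\label{total}
\#\{z\in{\rm Spec}(P_\eps);\ E_2<\Re z<E_4\}\geq\frac{v_++v_--Cw}{(2\pi h)^2}.
\end{equation}

\subsection{Localization in energy}

Take any set of eigenvalues $z$ of $P_\eps$ with $E_2\leq\Re z\leq E_4$, and let $V$ be the sum of the corresponding root spaces of $\widetilde R$. These eigenvalues satisfy $\Im z=\cO(\eps)$, since $P_\eps u=zu$ implies $|\Im z|\leq C\eps(1+|z|)$. In particular, $V$ is of finite dimension. They are the eigenvalues of the operator
$$
A_V=(\widetilde R|_V)^{-1}-c:\ V\to V .
$$

\begin{prop}
\label{loc}
There is an interval $I=[E_2-Cw,E_4+Cw]$ such that for all $u\in V$,
\begin{equation}
\label{locest}
\norm{u-1_I(P_0)u}+\norm{(A_1+i\eps B)u-A_Vu}=\cO(h^{N-1})\norm u .
\end{equation}
\end{prop}

\begin{proof}
Let $[t_0-l,t_0+l]$ be the image of $[E_2,E_4]$ under $E\mapsto(E+c)^{-1}$. List the chosen eigenvalues first, so that $V$ is spanned by the first vectors $e_j$. Then (\ref{diag}) gives
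\begin{equation}
\label{onV}
\norm{(\widetilde R-t_0)|_V}\leq l+o(w).
\end{equation}
In particular, $A_V=\cO(1)$.

Put $\Pi_0=1$, and for $k\geq1$ let $\Pi_k$ be the spectral projection of $R_0$ for the set $|t-t_0|>l+kw$. We have
$$
\Pi_{k+1}(\widetilde R-R_0)(1-\Pi_k)=\cO(h^N).
$$
This is trivial for $k=0$. For $k\geq1$, use Proposition~\ref{propconj} and apply (\ref{comm}) to $((A+c)^{-1}-R_0)\chi(R_0)$, where $\chi$ is a $w$-cutoff equal to $1$ for $|t-t_0|\leq l+kw$ and to $0$ for $|t-t_0|\geq l+(k+1)w$. Every term of the sum is annihilated by $\Pi_{k+1}$. Now
$$
(R_0-t_0)\Pi_{k+1}u=\Pi_{k+1}(\widetilde R-t_0)u-\Pi_{k+1}(\widetilde R-R_0)u .
$$
As $V$ is invariant under $\widetilde R$, the numbers $\mu_k=\norm{\Pi_k|_V}$ therefore satisfy
$$
(l+w)\mu_{k+1}\leq(l+o(w))\mu_{k+1}+C\eps\mu_k+\cO(h^N).
$$
Thus $\mu_{k+1}\leq C(\eps/w)\mu_k+\cO(h^{N-1})$. Since $\eps/w\leq h^{\delta(1-\alpha)}$, we reach $\mu_k=\cO(h^{N-1})$ after a fixed number of steps. This is the bound on the first term in (\ref{locest}).

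For the second term, let $\norm u=1$ and put $v=(A_V+c)u\in V$. Then $u=\widetilde Rv=(A+c)^{-1}v+\cO(h^N)$. Applying the bounded operator $\chi_0(P_0)(A+c)$, we get
$$
\chi_0(P_0)(A+c)u=\chi_0(P_0)v+\cO(h^N).
$$
By the first part, $\chi_0(P_0)=1+\cO(h^{N-1})$ on $V$, and the result follows from (\ref{defB}).
\end{proof}

\subsection{End of the proof}

Let $V=V_+$ correspond to all the eigenvalues with $E_2\leq\Re z\leq E_4$ and $\Im z\geq\eps F$. The operator $B$ has $\cO(h^{-2})$ distinct eigenvalues, so we can choose
$$
F'\in[F-2w,F-w]\quad\text{with}\quad{\rm dist}(F',{\rm Spec}(B))\geq h^3 .
$$
Let $\theta_0$ be smooth and non-decreasing, with $\theta_0(t)=t$ for $|t|\leq1/2$ and $\theta_0(t)=\pm1$ for $\pm t\geq1$. Put
$$
\theta(t)=\theta_0\Big(\frac{t-F'}w\Big),\qquad S=\theta(B).
$$
By the spectral theorem,
\begin{equation}
\label{gap}
S(B-F')\geq h^6 .
\end{equation}
Let $0\leq\chi\leq1$ be a $w$-cutoff equal to $1$ on $I$ and supported in $I+[-w,w]\subset[-2r,2r]$. For $k\geq1$, the function $w^k\theta^{(k)}$ is a $w$-cutoff supported in $[F-3w,F+3w]$. Combining (\ref{comm}), (\ref{almost}), and (\ref{Nn}), we get
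\begin{equation}
\label{SA}
\chi(P_0)[A_1,S]=\cO(w^{-2N}r^n+h^N)=\cO(h^N).
\end{equation}

Put $A'=A_V-i\eps F'$. For $0\neq u\in V$, it follows from (\ref{locest}), (\ref{gap}), and (\ref{SA}) that
\begin{align*}
\Im(SA'u,u)&=\frac1{2i}([S,A_1]u,u)+\eps(S(B-F')u,u)+\cO(h^{N-1})\norm u^2\\
&\geq(\eps h^6-Ch^{N-1})\norm u^2>0,
\end{align*}
since $\eps\geq h^K$ and $N\geq K+8$. The eigenvalues of $A'$ lie in the open upper half-plane, so $u(t)=e^{itA'}u$ tends to $0$ as $t\to+\infty$. On the other hand,
$$
\frac d{dt}(Su(t),u(t))=-2\Im(SA'u(t),u(t))<0 .
$$
Hence $(Su,u)>0$ for all $0\neq u\in V$.

Consider the finite rank operator
$$
\Theta=\chi(P_0)\,\frac{1+S}2\,\chi(P_0),\qquad0\leq\Theta\leq1 .
$$
By (\ref{locest}), we have $(\Theta u,u)\geq\norm u^2/3$ on $V$. Thus $\Theta$ has at least $\dim V$ eigenvalues in $[1/3,1]$. The polynomial $4t-3t^2$ is at least $1$ on that interval and non-negative on $[0,1]$. So by (\ref{trace}),
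$$
\dim V\leq\tr(4\Theta-3\Theta^2)=\frac1{(2\pi h)^2}\Big(\iint(4\vartheta-3\vartheta^2)\,dx\,d\xi+\cO(w)\Big),
$$
where $\vartheta=\chi(p)^2(1+\theta(b))/2$. By (\ref{bs}), $\vartheta$ equals the characteristic function of $\{E_2\leq p\leq E_4,\ s\geq0\}$, except at points of $\{|p|\leq2r\}$ where one of $p-E_2$, $p-E_4$, $s$ is $\cO(w)$. These points form a set of volume $\cO(w)$. In view of (\ref{Omega}), we have proved the case of the upper sign in
\begin{equation}
\label{upper}
\dim V_\pm\leq\frac{v_\pm+Cw}{(2\pi h)^2}.
\end{equation}

Here $V_-$ corresponds to the eigenvalues with $E_2\leq\Re z\leq E_4$ and $\Im z\leq\eps F$. For this space, choose $F'\in[F+w,F+2w]$ and let $t\to-\infty$. The same computation gives $(Su,u)<0$ for $0\neq u\in V_-$, and we use $1-S$ in place of $1+S$ in $\Theta$.

Finally, the number of eigenvalues with $E_2<\Re z<E_4$ and $\pm(\Im z-\eps F)>0$ is at least the left hand side of (\ref{total}) minus $\dim V_\mp$. By (\ref{total}) and (\ref{upper}), it is at least $(2\pi h)^{-2}(v_\pm-Cw)$. With non-strict inequalities, the number is at most $\dim V_\pm$. This proves Theorem~\ref{main}, and with it Theorem~\ref{HS}.

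\end{document}
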